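\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Assumption}[Theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\L{\mathbb{L}}
\def\1{\mathbf{1}}
\def\eps{\varepsilon}
\def\no{\noindent}
\def\Xc{\mathcal{X}}
\def\Bc{\mathcal{B}}
\def\Nc{\mathcal{N}}
\def\Ub{\mathbf{U}}
\def\comp{\mathrm{comp}}

\title{Branching representation of semilinear Cauchy problems\\ up to the blow-up time, and optimal Monte Carlo complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\no
We represent the solution of a semilinear Cauchy problem by a branching process with finite expected size, on every compact time interval where the solution is bounded. No smallness or analyticity is required. The variance is finite when the derivative of the nonlinearity is Dini continuous, and we show that the Dini condition is sharp. For Lipschitz nonlinearities and kernels of bounded mass, accuracy $\eps$ is reached at cost $\eps^{-2}\exp(C\sqrt{\log(1/\eps)})$, and we prove a lower bound of the same form for all algorithms. Two variants cover heat equations depending on the full gradient, and wave and Schr\"odinger equations in any dimension.
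\end{abstract}

\section{Introduction}

The Feynman--Kac formula expresses the solution of a linear parabolic equation as the mean of a random variable with finite variance and finite simulation cost. Averaging independent copies then gives accuracy $\eps$ at cost $O(\eps^{-2})$, whatever the dimension and the time horizon. Two lines of work extend this to semilinear equations, and each retains only a part of it.

\medskip\no - The first goes back to the branching diffusions of McKean \cite{McKean}. It was developed for polynomial nonlinearities in $(u,Du)$ by Henry-Labord\`ere, Oudjane, Tan, Touzi \& Warin \cite{HOTTW}. Henry-Labord\`ere \& Touzi \cite{HT} extended it to constant coefficient Cauchy problems whose Green functions are finite measures. See also Chan \& Privault \cite{CP} for wave equations in dimension $d\le3$, and Nguwi, Penent \& Privault \cite{NPP} for infinitely differentiable nonlinearities. These representations are products over a tree. They are integrable only as long as a majorant equation does not explode. For instance, $\partial_tu=\Delta u-u^2$, $u(0,\cdot)=1$, has a global solution, while the functional of \cite{HT} is not integrable for $t\ge1$. Fouque, Ichiba \& Lam \cite{FIL} recently found a sharp barrier of this kind for a Dirac equation. Known remedies include pruning and resummation \cite{BRT,Morandin}, nesting \cite{Warin}, and time marching \cite{BTWZ,FIL}. To our knowledge, none has been shown to give an unbiased estimator with finite variance and finite expected cost on an arbitrary horizon.

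\medskip\no - The second is the multilevel Picard method of E, Hutzenthaler, Jentzen \& Kruse \cite{EHJK}. It allows any horizon and Lipschitz nonlinearities, but it is biased, and its cost is $O(\eps^{-2-\delta})$ for every $\delta>0$ \cite{HJKNW}. For heat equations depending on the full gradient, Beretti, Do, Fern\'andez-Hern\'andez, Jentzen \& Kuckuck \cite{BDFJK} obtained the polynomial bound $O(d^2\eps^{-7})$. The rate $\eps^{-2}$ is known for a \emph{fixed} number of nested expectations with smooth nonlinearities, see Blanchet \& Glynn \cite{BG} and Syed \& Wang \cite{SW}.

\medskip\no The purpose of this paper is to determine when the full conclusion of the linear theory survives. In Section \ref{sec:rep} we remove both the smallness and the analyticity conditions from the representation theorems of \cite{HT}. For any locally Lipschitz nonlinearity, we construct an unbiased branching estimator with finite expected size, on any horizon before the blow-up time. Its efficiency is governed by
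\[
\Omega(\eps):=\int_\eps^1\frac{\omega(r)}{r}\,dr,
\]
where $\omega$ is a modulus of continuity for the derivative of the nonlinearity, and is constant in the Lipschitz case. If $\Omega(0)<\infty$, the variance is finite and the cost is $O(\eps^{-2})$. In general, if the Duhamel kernel has mass $O(t^{a-1})$, a truncated estimator has cost
\begin{equation}\label{rate}
\eps^{-2}\exp\big(C+C\,\Omega(\eps)^{1/(1+a)}\big).
\end{equation}

\no In Section \ref{sec:low} we show that these results are optimal among all randomized algorithms. For every modulus with $\Omega(0)=\infty$, the rate $\eps^{-2}$ fails for a one-dimensional wave equation with gradient nonlinearity. Moreover, for every integer $a\ge1$, the bound \eqref{rate} is attained, up to the constant in the exponent, on a family of hyperbolic systems. In particular, the complexity of the Lipschitz class with kernels of bounded mass is $\eps^{-2}\exp(\Theta(\sqrt{\log(1/\eps)}))$.

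\medskip\no Section \ref{sec:further} contains two extensions. For the equations of \cite{BDFJK}, we reach the cost $d\,\eps^{-2-o(1)}$ when first derivatives of the data can be evaluated. For analytic nonlinearities and data which are Fourier transforms of finite measures, we drop the condition that the Green functions be measures. This covers every operator of \cite{HT} which is well posed in the sense of Petrovskii.

\medskip\no Our construction borrows the telescoping of Picard iterates from \cite{EHJK,HJKNW}, the randomization of levels from Rhee \& Glynn \cite{RG}, truncation by an a priori bound from \cite{BHHJK}, and the median of Nemirovski \& Yudin \cite{NY} in the form given by Hsu \& Sabato \cite{HS}. The main point is to linearize the nonlinearity at the median of five independent estimates. The median has a fourth moment although its inputs have only a second one, so that no integrability is lost from one generation to the next.

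\medskip\no We work with bounded data, and the estimators use an a priori bound on the solution. The numerical constants are large and not optimized, and we make no claim about practical performance. The lower bounds concern the class of equations as a whole. Whether \eqref{rate} is optimal for the heat operator alone is left open.

\section{Duhamel's formula and its probabilistic form}\label{sec:duh}

\subsection{Semilinear Cauchy problems}

All maps are Borel measurable, $|\cdot|$ is the Euclidean norm, and $\|\cdot\|_p$ is the norm of $\L^p(\P)$. Our model is the problem considered in \cite{HT}:
\begin{equation}\label{IVP}
\mathcal A(\partial_t)u-\mathcal P(D)u=F(t,x,u,\sigma Du)\ \mbox{ on }[0,T]\times\R^d,
\qquad \partial_t^{n-1}u(0,\cdot)=f_n,\quad 1\le n\le N.
\end{equation}
Here $\mathcal A$ is a monic polynomial of degree $N$, $\mathcal P$ is a nonconstant polynomial, and the rows of the bounded matrix $\sigma(t,x)$ are the directions of differentiation, if any. Solutions are understood in the mild sense. That is, with $g_1,\dots,g_N$ the Green functions,
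\[
u(t)=\sum_{n=1}^Ng_n(t)*f_n+\int_0^tg_N(r)*F(\cdot,u,\sigma Du)(t-r)\,dr .
\]
We only use the following form of this identity. Let $\Xc$ be a Borel space, and write $z=(t,x)\in[0,T]\times\Xc$.

\begin{Assumption}\label{hyp:G}
The function $U$ takes values in a closed convex set $K\subset\R^m$ and satisfies
\begin{equation}\label{duh}
U(z)=\E[\eta_z]+\int_0^tk(r)\,\E\Big[\Gamma_{z,r}\,F\big(t-r,X_{z,r},U(t-r,X_{z,r})\big)\Big]dr .
\end{equation}
Here $k\ge0$ is a nonzero element of $\L^1(0,T)$. The random variables $\eta_z\in\R^m$ and $(\Gamma_{z,r},X_{z,r})\in\R^m\times\Xc$ can be simulated, with $\|\eta_z\|_2\le1$ and $\|\Gamma_{z,r}\|_2\le1$.
\end{Assumption}

\no Any uniform bound on $\|\eta_z\|_2$ reduces to $1$ after dividing $U$ by a constant. We call \emph{modulus} a nondecreasing function $\omega:\R_+\to\R_+$ such that $\omega(r)/r$ is nonincreasing. Constant functions are allowed.

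\begin{Assumption}\label{hyp:F}
There are a constant $\Lambda$, a modulus $\omega\le\Lambda$ and an $\R^m$-valued map $F'$ such that $|F(z,U(z))|\le\Lambda$ and, for all $z$ and all $v,v'\in K$,
\begin{gather*}
|F'(z,v)|\le\Lambda,\qquad |F'(z,v')-F'(z,v)|\le\omega(|v'-v|),\\
|F(z,v')-F(z,v)-F'(z,v)\cdot(v'-v)|\le|v'-v|\,\omega(|v'-v|).
\end{gather*}
\end{Assumption}

\no If $F$ is only Lipschitz on $K$, take $F'=0$ and $\omega\equiv\Lambda$, so that $\Omega(\eps)=\Lambda\log(1/\eps)$. If $F$ has a bounded H\"older continuous gradient on $K$, take it as $F'$, so that $\Omega(0)<\infty$.

Neither assumption involves smallness. Suppose that $F(\cdot,0)$ is bounded and that $F$ is Lipschitz on balls, uniformly in $z$. The contraction principle gives a unique maximal solution of \eqref{duh}, bounded on $[0,T]\times\Xc$ for each $T$ less than the blow-up time. Both assumptions then hold for each such $T$, with $K$ a ball.

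\begin{Example}[The problem \eqref{IVP}]\label{eg:scalar}
Let $U=(u,\sigma Du)$. Suppose that $\mu:=(g_N(r),\sigma(z)Dg_N(r))$ is a vector measure with total mass $\|\mu\|\le k(r)$. Draw $Z$ from $|\mu|/\|\mu\|$, and set
\[
X_{z,r}=x-Z,\qquad\Gamma_{z,r}=\frac{\|\mu\|}{k(r)}\,\frac{d\mu}{d|\mu|}(Z).
\]
One builds $\eta$ in the same way when the $f_n$ are bounded and the $g_n(t)$ have bounded mass. If $\sigma\ne0$, it suffices to require in addition that $f_n\in C^1_b$, or, as in \cite{HT}, that $f_n$ be Lipschitz with $\sup_t\int|y|\,|Dg_n|(t,dy)<\infty$.

For the heat equation one may take $k=1$ without gradient terms, and $k(r)=1+\sup|\sigma|/\sqrt{2r}$ with them, $|\sigma|$ being the Hilbert--Schmidt norm. For the wave equation one may take $k(r)=r$ when $d\le3$, and $k(r)=r+\sup|\sigma|$ with a gradient term when $d=1$.
\end{Example}

\begin{Example}[Variable coefficients and systems]
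If the linear part generates a Markov process which can be simulated, then \eqref{duh} holds for $U=u$ with $k=\Gamma=1$. Systems are covered by including the index of the equation in the state variable $x$.
\end{Example}

\subsection{One step of a particle}

By dominated convergence, we may fix $\beta\ge0$ such that
\begin{equation}\label{kappa}
\kappa:=\int_0^Tk(r)e^{-\beta r}dr\quad\mbox{satisfies}\quad\kappa\Lambda\le2^{-8}.
\end{equation}
A particle born at $z=(t,x)$ draws a lifetime $\tau$ with density $k(r)e^{-\beta r}/\kappa$ on $(0,T)$. If $\tau\ge t$, it has weight $W=0$ and no offspring. Otherwise its final state and its weight are
\[
z':=(t-\tau,X_{z,\tau}),\qquad W:=\kappa e^{\beta\tau}\,\Gamma_{z,\tau}.
\]
Then \eqref{duh} reads $U(z)=\E[\eta_z]+\E[WF(z',U(z'))]$. For a family $Z=(Z(z))_z$ of random variables, let
\[
\|Z\|:=\sup_{z=(t,x)}e^{-\beta t}\|Z(z)\|_2 .
\]
Whenever we write $Z(z')$, the variable is simulated afresh given $z'$. Conditioning on $(\tau,W,z')$ gives, for scalar $Z$,
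\begin{equation}\label{step}
\|W Z(z')\|\le\kappa\|Z\|.
\end{equation}

\section{Representation up to the blow-up time}\label{sec:rep}

\subsection{The branching mechanism}\label{sec:mech}

For $n\ge0$, define
\[
\delta_n:=2^{-n},\qquad\omega_n:=\omega(e^{\beta T}\delta_n),\qquad b_n:=2^{1-n}+2^{12}\kappa\,\omega_n,\qquad P_n:=\prod_{0\le j<n}(1+2b_j).
\]
Note that $\omega_{n+1}\le\omega_n\le2\omega_{n+1}$ and $b_n\le18$. We need three operations.

\begin{itemize}
\item The \emph{Poisson average} $\langle Y\rangle_\lambda$ is $\lambda^{-1}$ times the sum of a Poisson$(\lambda)$ number of independent copies of $Y$. Its mean is $\E Y$ and its variance is $\lambda^{-1}\E|Y|^2$.
\item The \emph{median} of five points of $\R^m$ is the one among them which is the centre of the smallest closed ball containing three of them. Ties are broken by the index.
\item The \emph{linearization} at $a\in K$ is the affine map $L_a(v):=F(a)+F'(a)\cdot(v-a)$, $v\in\R^m$. The state variable is omitted from the notation.
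\end{itemize}

\no Each particle has a type $n\ge0$ and returns a value $Y_n(z)$, where $z$ is its state at birth. A particle of type $0$ has no offspring and returns $Y_0(z):=\eta_z$. Given $Y_0,\dots,Y_n$, we proceed as follows.
\begin{itemize}
\item With independent summands, set
\[
S_n:=\sum_{j=0}^n\langle Y_j\rangle_{\lambda_{n,j}},\qquad\lambda_{n,j}:=4^{n-j}\,\frac{b_jP_{n+1}}{2P_j}.
\]
\item Let $A_n$ be the projection on $K$ of the median of five independent copies of $S_n$.
\item A particle of type $n+1$ makes one step, from $z$ to $z'$. There it gives birth to the particles needed for independent copies of $A_n$, $A_{n-1}$, $S_n$ and $Y_n$. It returns
\begin{equation}\label{Y}
Y_{n+1}(z):=W\big[L_{A_n}(S_n)-L_{A_{n-1}}(S_n-Y_n)\big](z').
\end{equation}
The same copy of $S_n$ is used in both terms. For $n=0$ the second term is absent.
\end{itemize}
Types decrease strictly along the tree, so each particle has finitely many descendants. The \emph{cost} of a variable is the supremum over $z$ of the expected total number of particles used to produce it. Each particle requires one draw of $\eta$ or one step, and at most two evaluations of $(F,F')$.

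\subsection{Probabilistic representation}

Our estimator is the sum of independent terms
\[
\xi_z:=\sum_{j\ge0}\langle Y_j(z)\rangle_{\lambda_j},\qquad\lambda_j:=4^{-j}\,b_j\,P_{j+1}^{-3}.
\]

\begin{Theorem}\label{thm:main}
Let Assumptions \ref{hyp:G} and \ref{hyp:F} hold, and let $\beta$ satisfy \eqref{kappa}. There is a universal constant $C$ such that, for all $z\in[0,T]\times\Xc$:

\no{\rm(i)} $\xi_z$ has cost at most $1$, is integrable, and $U(z)=\E[\xi_z]$. Given $p\in(1,2)$, we have $\xi_z\in\L^p$ as soon as $\beta$ is so large that $\kappa\Lambda\le(2-p)/C$.

\no{\rm(ii)} If $\Omega(0)<\infty$, then
\[
\E|\xi_z-U(z)|^2\le\exp\big(C(1+\beta T+\kappa\,\Omega(0))\big).
\]

\no{\rm(iii)} For $\eps\in(0,1]$ and $n=\lceil\log_2(2e^{\beta T}/\eps)\rceil$, we have $\|S_n(z)-U(z)\|_2\le\eps$, and the cost of $S_n$ is at most
\[
\eps^{-2}\exp\big(C(1+\beta T+\kappa\,\Omega(\eps))\big).
\]
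\end{Theorem}

\no The proof rests on the following estimate.

\begin{Lemma}\label{lem:med}
Suppose that $\|S_n-U\|\le\sqrt2\,\delta_n$. Then $\|A_n(z)-U(z)\|_4\le9e^{\beta t}\delta_n$. Moreover, for any $Z$ independent of $A_n$,
\begin{equation}\label{key}
\|L_{A_n}(Z)-L_U(Z)\|\le\omega_n\big(90\,\delta_n+10\,\|Z-U\|\big).
\end{equation}
\end{Lemma}

\begin{proof}
Fix $z$. Let $\varrho$ be the third smallest distance from the five copies of $S_n$ to $U$. Three copies lie within $\varrho$ of $U$, so the ball which defines the median has radius at most $2\varrho$. This ball contains one of those three copies, so the median is within $3\varrho$ of $U$. Since $U\in K$, we also have $\Delta:=|A_n-U|\le3\varrho$.

Put $s=\sqrt2e^{\beta t}\delta_n$. By Chebyshev's inequality and independence, $\P[\varrho>rs]\le10r^{-6}$. Thus $\E\varrho^4\le3\cdot10^{2/3}s^4\le16s^4$, which proves the first claim.

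Next, we write
\[
L_{A_n}(Z)-L_U(Z)=\big[L_{A_n}(U)-F(U)\big]+\big(F'(A_n)-F'(U)\big)\cdot(Z-U).
\]
The absolute value of this is at most $\Delta\,\omega(\Delta)+\omega(\Delta)|Z-U|$. As $\omega$ is a modulus, $\omega(\Delta)\le\omega_n(1+\Delta/(e^{\beta T}\delta_n))$. Hence $\|\Delta\,\omega(\Delta)\|_2\le(9+81)\omega_n\delta_ne^{\beta t}$ and $\|\omega(\Delta)\|_2\le10\omega_n$. We conclude by the independence of $\Delta$ and $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $U_n:=\E S_n=\sum_{j\le n}\E Y_j$. In Steps 1--3 we prove by induction that
\begin{equation}\label{ind}
\|U_n-U\|\le\delta_n,\qquad\|Y_n\|\le b_n\delta_n,\qquad{\rm cost}(Y_n)\le4^nP_n^2 .
\end{equation}
For $n=0$, this follows from $\|U_0-U\|\le\kappa\Lambda$ and $\|\eta\|\le1$. Assume \eqref{ind} up to rank $n$.

\medskip\no{\bf 1.} We start with the cost. Since $2b_jP_j=P_{j+1}-P_j$,
\begin{gather}
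\|S_n-U_n\|^2\le\sum_{j\le n}\frac{b_j^2\delta_j^2}{\lambda_{n,j}}=\delta_n^2\sum_{j\le n}\frac{2b_jP_j}{P_{n+1}}\le\delta_n^2,\notag\\
{\rm cost}(S_n)\le\sum_{j\le n}\lambda_{n,j}4^jP_j^2=4^{n-1}P_{n+1}\sum_{j\le n}2b_jP_j\le4^{n-1}P_{n+1}^2.\label{costS}
\end{gather}
In particular $\|S_n-U\|\le\sqrt2\delta_n$, and Lemma \ref{lem:med} applies at all ranks up to $n$. Formula \eqref{Y} uses at most six copies of $S_n$, five of $S_{n-1}$ and one of $Y_n$. Therefore
\[
{\rm cost}(Y_{n+1})\le1+4^nP_{n+1}^2\Big(\frac64+\frac5{16}+1\Big)\le4^{n+1}P_{n+1}^2 .
\]

\no{\bf 2.} We next bound the bias. Let $\varphi_j:=\E[L_{A_j}(U_j)]$ and $\varphi_{-1}:=0$. As $L_a$ is affine and the variables in \eqref{Y} are independent, $\E Y_{j+1}=\E[W(\varphi_j-\varphi_{j-1})(z')]$. Summing over $j\le n$ gives
\[
U_{n+1}-U=\E\big[W(\varphi_n-L_U(U))(z')\big].
\]
We have $\|\varphi_n-L_U(U_n)\|\le100\Lambda\delta_n$ by \eqref{key}, and $\|L_U(U_n)-L_U(U)\|\le\Lambda\delta_n$. By \eqref{step} and \eqref{kappa}, $\|U_{n+1}-U\|\le101\kappa\Lambda\delta_n\le\delta_{n+1}$.

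\medskip\no{\bf 3.} It remains to bound $Y_{n+1}$. For $n=0$, \eqref{key} and $\|L_U(S_0)\|\le3\Lambda$ give $\|Y_1\|\le113\kappa\Lambda\le b_1\delta_1$. For $n\ge1$, the bracket in \eqref{Y} equals
\[
\big[L_{A_n}(S_n)-L_U(S_n)\big]-\big[L_{A_{n-1}}(S_n)-L_U(S_n)\big]+\big[L_{A_{n-1}}(Y_n)-L_{A_{n-1}}(0)\big].
\]
The three terms have norms at most $110\omega_n\delta_n$, $400\omega_n\delta_n$ and $\Lambda b_n\delta_n$. Hence
\[
\frac{\|Y_{n+1}\|}{\delta_{n+1}}\le1020\,\kappa\omega_n+2^{-7}b_n=2^{-6-n}+1052\,\kappa\omega_n\le b_{n+1}.
\]
This completes the induction.

\medskip\no{\bf 4.} We prove (iii). Let $r_j=e^{\beta T}\delta_j$. The choice of $n$ means that $\eps/4<r_n\le\eps/2$, so the error is at most $\sqrt2r_n\le\eps$. Since $\omega_j\log2\le\int_{r_j}^{2r_j}\omega(r)\,dr/r$,
\begin{equation}\label{Pn}
\log P_{n+1}\le8+2^{13}\kappa\sum_{j\le n}\omega_j\le8+\frac{2^{13}\kappa}{\log2}\Big(\Omega(\eps)+\Lambda(\beta T+\log8)\Big).
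\end{equation}
The cost bound now follows from \eqref{costS} and $4^{n-1}\le4e^{2\beta T}\eps^{-2}$.

\medskip\no{\bf 5.} Finally we consider $\xi$. Its cost is at most
\[
\sum_j\lambda_j4^jP_j^2\le\sum_j\frac{b_j}{P_{j+1}}=\frac12\sum_j\Big(\frac1{P_j}-\frac1{P_{j+1}}\Big)\le1 .
\]
Moreover $\sum_j\E|\langle Y_j\rangle_{\lambda_j}|\le\sum_j\E|Y_j|<\infty$, so that $\E\xi=\lim_nU_n=U$.

For $p\le2$, a Poisson variable with mean $\lambda_j\le1$ has $p$-th moment at most $2\lambda_j$. Thus
\[
\|\langle Y_j\rangle_{\lambda_j}\|_p\le2e^{\beta T}\lambda_j^{1/p-1}b_j\delta_j\le36\,e^{\beta T}P_{j+1}^{3/2}\,2^{-j(2-p)/p}.
\]
As $\log P_{j+1}\le8+2^{13}\kappa\Lambda(j+1)$, this is summable when $\kappa\Lambda\le(2-p)/C$. This proves (i).

If $\Omega(0)<\infty$, then \eqref{Pn} bounds $P_\infty:=\lim P_n$. The variance of $\xi_z$ is at most $e^{2\beta T}\sum_jb_jP_{j+1}^3\le e^{2\beta T}P_\infty^4$, which proves (ii).
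\end{proof}

\begin{Remark}\label{rem:rates}
The bounds depend only on $(k,\Lambda,\omega,T)$, and not otherwise on $\Xc$ or $m$. If $k(r)=O(r^{a-1})$ with $a>0$, then $\kappa=O(\beta^{-a})$. Taking $\beta$ of order $1+\Omega(\eps)^{1/(1+a)}$ gives \eqref{rate}. For Lipschitz $F$ and small $\eps$, the cost is thus $\eps^{-2}\exp(C\log^\gamma(1/\eps))$. Here $\gamma=1/2$ for the heat equation, $\gamma=2/3$ for the heat equation with gradient terms, and $\gamma=1/3$ for the wave equation in dimension $d\le3$.
\end{Remark}

\section{Optimality}\label{sec:low}

\subsection{Two hyperbolic examples}

Fix a modulus $\omega\le1$. We first build a nonlinearity which is as rough as $\omega$ allows at every scale of a Cantor set. Let $h_l:=10^{-l}$. Let $\chi$ be the odd function on $J:=\{0,\pm1,\pm2\}$ with $\chi(1)=1$ and $\chi(2)=-1/2$. Then
\begin{equation}\label{chi}
\sum_{j\ne0}\chi(j)=\sum_{j\ne0}j\chi(j)=0,\qquad\frac14\sum_{j\ne0}\chi(j)^2=\frac58 .
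\end{equation}
Let $\psi$ be smooth, supported in $(-3,3)$, and equal to $\chi(j)$ on $[j-0.4,j+0.4]$ for $j\in J$. With $\mathcal C_l:=\{\sum_{1\le i\le l}j_ih_i:j_i\in J\}$, define
\[
F:=c_0\sum_{l\ge1}\omega(h_l)\,h_l\,\psi_l,\qquad\psi_l(v):=\sum_{y\in\mathcal C_{l-1}}\psi\Big(\frac{v-y}{h_l}\Big).
\]
For finitely many nonzero digits $j_l\in J$, we have
\begin{equation}\label{digits}
F\Big(\sum_lj_lh_l\Big)=c_0\sum_l\omega(h_l)\,h_l\,\chi(j_l).
\end{equation}
The derivative $\psi_l'$ vanishes within $0.4h_l$ of $\mathcal C_l$, while for $i>l$ the function $\psi_i$ is supported within $0.3h_l$ of $\mathcal C_l$. So at each point at most one term of $F':=c_0\sum_l\omega(h_l)h_l\psi'_l$ is nonzero, and $F$ is a primitive of $F'$. Between two points at distance $r$, each term varies by at most $Cc_0\omega(h_l)\min(1,r/h_l)\le Cc_0\omega(r)$. We fix a universal $c_0>0$ so small that $|F|\le1$, $|F'|\le1/100$, and $F'$ has modulus $\omega/4$.

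\begin{Example}[A triangular system]\label{eg:sys}
For $N\ge1$ and $d\ge2$, consider on $[0,1]\times\R^d$, with zero Cauchy data,
\[
(\partial_t-\partial_{x_i})^Nu_i=F(u_{i+1}),\quad1\le i<d,\qquad(\partial_t-\partial_{x_d})^Nu_d=f(x),
\]
where $|f|\le1$. The quantity to compute is $u_1(1,0)$.

Set $U(t,(x,i))=u_i(t,x)$ with $u_{d+1}=0$. A particle moves from $(x,i)$ to $(x+r{\rm e}_i,i+1)$ with $\Gamma=1$ if $i\le d$, and has $\Gamma=0$ if $i=d+1$. The nonlinearity at $(x,d+1)$ is $f(x)$. Our assumptions hold with $k(r)=r^{N-1}/(N-1)!$, $\Lambda=1$ and modulus $\omega$, for every $d$.
\end{Example}

\begin{Example}[A scalar wave equation]\label{eg:wave}
For $y\in[0,1]$, define $\Phi(y,\cdot)$ by $\Phi(y,v+yF(v))=F(v)$. It is a primitive of $F'/(1+yF')$ composed with the inverse of $v\mapsto v+yF(v)$. This last composition is bounded by $1/50$ and has modulus $\omega$. With $a=(t-x)/2$ and $b=(t+x)/2$, consider in dimension one, with zero Cauchy data and $|f|\le1$,
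\[
\partial^2_{t}u-\partial^2_{x}u=f(a,b)+\1_{[0,1/2]\times[1,2]}(a,b)\,\Phi(b-1,-2\partial_xu).
\]
This is an instance of Example \ref{eg:scalar}. The quantity to compute is the value of $u$ at $(a,b)=(1/2,2)$.
\end{Example}

\subsection{Lower bounds}

Consider all randomized algorithms which know the equation except for $f$, and which may evaluate $f$ at adaptively chosen points. We require a root mean square error at most $\eps$ for every smooth $f$ with $|f|\le1$. The \emph{complexity} is the infimum, over these algorithms, of the worst case expected number of evaluations. We denote it by $\comp_{N,d}(\eps)$ in Example \ref{eg:sys} and by $\comp_{\rm wave}(\eps)$ in Example \ref{eg:wave}.

\begin{Theorem}\label{thm:low}
There is a universal constant $c>0$ with the following properties.

\no{\rm(i)} Let $w:=d^{-N}/N!$. If $c\,w\,\Omega(\eps)\ge d$, then
\[
\comp_{N,d}(\eps)\ge c\,w^2\,\eps^{-2}\big(c\,w\,\Omega(\eps)/d\big)^{2(d-1)} .
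\]

\no{\rm(ii)} If $\Omega(0)=\infty$, there are $c_N,C_N>0$ such that, for all small $\eps$,
\[
\eps^{-2}\exp\big(c_N\Omega(\eps)^{\frac1{N+1}}\big)\le\sup_d\comp_{N,d}(\eps)\le\eps^{-2}\exp\big(C_N\Omega(\eps)^{\frac1{N+1}}\big).
\]

\no{\rm(iii)} If $c\,\Omega(\eps)\ge1$, then $\comp_{\rm wave}(\eps)\ge c\,\eps^{-2}\Omega(\eps)^2$. Consequently, if $\Omega(0)=\infty$, no unbiased estimator for Example \ref{eg:wave} has both its variance and its expected cost bounded uniformly in $f$.
\end{Theorem}

\no We use the two-point testing method with priors whose first moments match, a standard device in functional estimation, see Lepski, Nemirovski \& Spokoiny \cite{LNS}. Here the matching is done at many scales at once, and is then iterated along a tree.

For a finite set $B$ of positive integers, let $\pi_B$ be the law of $\theta=\sum_{l\in B}j_lh_l$, where the digits $j_l$ are independent and uniform on $\{\pm1,\pm2\}$. Put $s_B(\theta):=\sum_{l\in B}\chi(j_l)/h_l$.

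\begin{Lemma}\label{lem:score}
Let $\ell$ satisfy $|\ell''|\le4Q$ on the convex hull of the support of $\pi_B$. Let $\nu$ be the probability measure proportional to $e^\ell\pi_B$. Then, for a universal constant $C$,
\[
\Big(\int s_B\,d\nu\Big)^2\le C\int(\ell'^2+Q)\,d\nu .
\]
\end{Lemma}

\begin{proof}
Let $R:=(\ell'^2+Q)^{1/2}$. Let $m_l(\theta)$ be the conditional mean of $\chi(j_l)$ under $\nu$, given the other digits of $\theta$. If $\theta^j$ is obtained from $\theta$ by setting its $l$-th digit to $j$, then
\[
m_l(\theta)=\frac{\sum_{j\neq0}\chi(j)\,e^{\ell(\theta^j)-\ell(\theta)}}{\sum_{j\ne0}e^{\ell(\theta^j)-\ell(\theta)}},
\]
and the denominator is at least $1$. When $h_lR(\theta)\le1$, Taylor's formula gives
\[
e^{\ell(\theta^j)-\ell(\theta)}=1+\ell'(\theta)(\theta^j-\theta)+O\big(h_l^2R(\theta)^2\big).
\]
By \eqref{chi}, the first two terms contribute nothing to the numerator. So $|m_l|\le C\min(1,h_l^2R^2)$ in all cases, and
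\[
\Big|\int s_B\,d\nu\Big|\le C\int\sum_l\min\big(h_l^{-1},h_lR^2\big)\,d\nu\le C'\int R\,d\nu .
\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
Write $\Omega=\Omega(\eps)$. In Steps 1--4 we prove (i), so we assume that $w\Omega/d$ exceeds a large universal constant.

\medskip\no{\bf 1.} We first divide the scales among the equations. Since $\omega(h_l)\log10\ge\int_{h_{l+1}}^{h_l}\omega(r)\,dr/r$,
\[
\sum_{l:\ \eps\le h_l\le w/10}\omega(h_l)\ge\frac{\Omega-\log(100/w)}{\log10}\ge\frac\Omega4 .
\]
Each term is at most $1\le\Omega/(8d)$. We can therefore find disjoint blocks $B_1,\dots,B_{d-1}$ of such indices, with $\sum_{l\in B_i}\omega(h_l)\ge\Omega/(8d)$, such that all scales $h_l$ of $B_i$ are smaller than those of $B_{i+1}$. For $1\le i<d$, set
\[
F_i:=F,\qquad\pi_i:=\pi_{B_i},\qquad s_i:=\frac{s_{B_i}}{\gamma_i},\qquad\gamma_i:=\frac58c_0w\sum_{l\in B_i}\omega(h_l)\ \ge\ \gamma:=\frac{5c_0w\Omega}{64d}\ \ge\ 30 .
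\]
Let $F_d$ be the identity, let $\pi_d$ be uniform on $\{\pm1\}$, and let $s_d(\theta):=\theta/w$. By \eqref{chi} and \eqref{digits},
\begin{equation}\label{mom}
\int s_i\,d\pi_i=\int F_i\,d\pi_i=0,\qquad w\int F_i\,s_i\,d\pi_i=1,\qquad1\le i\le d .
\end{equation}
Let $I_0:=[-10\eps,10\eps]$, and let $I_i$ be the convex hull of the support of $\pi_i$. We claim that
\begin{equation}\label{half}
|\theta|\,\sup|s_i|\le1/2\quad\mbox{for all }\theta\in I_{i-1}.
\end{equation}
For $i<d$, let $h$ be the smallest scale of $B_i$. Then $|\theta|\le10h$ and $|s_i|\le10/(9\gamma h)$. For $i=d$, we have $|\theta|\le2w/9$. This proves the claim.

\medskip\no{\bf 2.} We now construct a random $f$. Consider the $n$-ary tree of depth $d$, where $n$ will be large. Give the root $\varnothing$ the value $\theta_\varnothing=\vartheta\in\{0,10\eps\}$. Given the value $\theta_v$ of a vertex of depth $i-1$, its children receive independent values with law $(1+\theta_vs_i)\pi_i$. This is a probability measure by \eqref{mom} and \eqref{half}.

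Note that $w=\int_0^{1/d}k(r)dr$. Cut $[0,1/d]$ into $n$ intervals of equal mass for $k(r)dr$, and identify the resulting cells of $[0,1/d]^d$ with the leaves. Fix a smooth cutoff $0\le\phi\le1$, supported in the interiors of the cells, with $\int_{[0,1/d]^d}(1-\phi)\prod_ik(r_i)\,dr\le1/n$. Let $f=\theta_v\phi$ on the cell of the leaf $v$, and $f=0$ outside the cube. One evaluation of $f$ reveals at most one leaf.

As $F(0)=0$, Duhamel's formula gives
\[
u_1(1,0)=\int_0^{1/d}k(r_1)\,F\Big(\int_0^{1/d}k(r_2)\,F\Big(\cdots\int_0^{1/d}k(r_d)f(r)\,dr_d\cdots\Big)dr_2\Big)dr_1 .
\]
Removing the cutoff changes this by at most $1/n$. For $v$ of depth $i-1$, the sum $\frac wn\sum_{v'}F_i(\theta_{v'})$ over its children has conditional mean $\theta_v$ by \eqref{mom}, and conditional variance at most $1/n$. Since the $F_i$ are $1$-Lipschitz, induction from the leaves gives
\begin{equation}\label{lln}
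\|u_1(1,0)-\vartheta\|_2\le d/\sqrt n+1/n .
\end{equation}

\no{\bf 3.} We next bound the information gathered by a deterministic algorithm which examines at most $q$ leaves. Its \emph{record} is the list of examined leaves with their values. A possible record occurs if and only if the listed leaves have the listed values.

Given a record and a vertex $v$ of depth $i$, let $p_v(\theta)$ be the probability that the listed leaves in the subtree of $v$ have the listed values, when this subtree is generated from $\theta_v=\theta$. For $i\ge1$, put
\[
\mu_v:=\int s_i\,d\nu_v,\qquad\mbox{where }\nu_v\mbox{ is the probability measure proportional to }p_v\pi_i .
\]
For a leaf, $\mu_v^2$ equals $w^{-2}$ if it is examined and $0$ otherwise. For $i<d$ and $\theta\in I_i$, the independence of the children $v'$ gives
\[
p_v(\theta)=p_v(0)\,e^{\ell_v(\theta)},\qquad\ell_v(\theta):=\sum_{v'}\log(1+\theta\mu_{v'}).
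\]
By \eqref{half}, we have $|\ell_v''|\le4Q_v$ on $I_i$, where $Q_v:=\sum_{v'}\mu_{v'}^2$.

Fix the values of all leaves outside the subtree of $v$. The sum of $p_v(\theta)$ over the possible records compatible with these values equals $1$ for every $\theta\in I_i$. Differentiate this identity once and twice at $\theta=\theta_v$. Since the subtree is independent of the other leaves given $\theta_v$, we obtain
\begin{equation}\label{bart}
\E[\ell_v'(\theta_v)]=0,\qquad\E[\ell'_v(\theta_v)^2]=-\E[\ell_v''(\theta_v)]\le4\,\E Q_v .
\end{equation}

Let $1\le i<d$. Given the record and the value $\theta$ of the parent of $v$, the law of $\theta_v$ is proportional to $(1+\theta s_i)\nu_v$. By \eqref{half}, this law is at least $\nu_v/3$. Lemma \ref{lem:score} and \eqref{bart} then yield
\[
\E\mu_v^2\le\frac{C}{\gamma^2}\,\E\big[3\ell_v'(\theta_v)^2+Q_v\big]\le\frac{C_1}{\gamma^2}\,\E Q_v,
\]
with $C_1$ universal. Summing over each generation in turn, we find
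\begin{equation}\label{info}
\E Q_\varnothing\le(C_1/\gamma^2)^{d-1}\,q\,w^{-2}.
\end{equation}
This bound does not depend on $n$.

\medskip\no{\bf 4.} Take a randomized algorithm with error at most $\eps$ and expected number of evaluations at most $\bar q$. Stop it if it tries to exceed $q=16\bar q$ evaluations. Decide between $\vartheta=0$ and $\vartheta=10\eps$ by comparing its output with $5\eps$. The algorithm is stopped with probability at most $1/16$. Its unstopped output is off by $4\eps$ or more with probability at most $1/16$. By \eqref{lln}, for large $n$ the test therefore errs with probability at most $1/4$ under each hypothesis.

By Pinsker's inequality, the Kullback--Leibler divergence between the two laws of the pair (random seed, record) is at least $1/2$. We apply Step 3 conditionally on the seed, under $\vartheta=0$. Using Taylor's formula and \eqref{bart},
\[
\frac12\le-\E[\ell_\varnothing(10\eps)]\le200\,\eps^2\,\E Q_\varnothing .
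\]
Together with \eqref{info}, this gives $\bar q\ge w^2\eps^{-2}(\gamma^2/C_1)^{d-1}/6400$, which proves (i).

\medskip\no{\bf 5.} For (ii), choose $d=\lfloor(c\,\Omega/(eN!))^{1/(N+1)}\rfloor$. Then $cw\Omega/d\ge e$, and (i) gives $\comp_{N,d}(\eps)\ge c\,w^2e^{2(d-1)}\eps^{-2}$. This is the lower bound. The upper bound is Remark \ref{rem:rates} with $a=N$.

\medskip\no{\bf 6.} For (iii), use the random $f$ of Step 2 with $N=1$ and $d=2$, and set $\bar\theta(a):=\int_0^{1/2}f(a,b)\,db$. In the coordinates $(a,b)$, the wave operator is $\partial_a\partial_b$, and $-2\partial_x=\partial_a-\partial_b$. The solution vanishes for $a\le0$ or $b\le0$. On $[0,1/2]\times[1,2]$, the function $g:=\partial_a\partial_bu$ therefore solves
\[
g(a,b)=\Phi\Big(b-1,\ \bar\theta(a)+\int_1^bg(a,b')\,db'-\int_0^ag(a',b)\,da'\Big).
\]
By the definition of $\Phi$, the function $g_0(a):=F(\bar\theta(a))$ solves this equation without the last integral. Let $\bar m:=\sup_a|\int_0^ag_0|$. As $\Phi(y,\cdot)$ is $\frac1{50}$-Lipschitz,
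\[
\sup|g-g_0|\le\frac1{50}\Big(\frac32\sup|g-g_0|+\bar m\Big),\qquad\mbox{so}\qquad\sup|g-g_0|\le\frac{\bar m}{48}.
\]
The quantity to compute is thus within $\bar m/96$ of $\int_0^{1/2}(\bar\theta+g_0)\,da$.

By \eqref{chi}, the law $(1+\vartheta s_1)\pi_1$ is centred. By the law of large numbers, $\int\bar\theta\to0$, $\int g_0\to\vartheta$ and $\bar m\to\vartheta\le10\eps$ in probability as $n\to\infty$. So the quantity to compute is within $\eps$ of $\vartheta$ with probability tending to $1$. Steps 3 and 4 now give the bound in (iii), after decreasing $c$.

Finally, averaging an unbiased estimator with uniformly bounded variance and cost would give $\comp_{\rm wave}(\eps)=O(\eps^{-2})$. This is impossible when $\Omega(0)=\infty$.
\end{proof}

\section{Further nonlinear Cauchy problems}\label{sec:further}

\subsection{Heat equations depending on the full gradient}

Consider
\begin{equation}\label{HJB}
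\partial_tu=\Delta u+F(u,Du)\ \mbox{ on }(0,T]\times\R^d,\qquad u(0,\cdot)=f .
\end{equation}
Theorem \ref{thm:main} applies, but $k$ is of order $\sqrt{d/r}$ and the constants are exponential in $d$. We remove this dependence by combining our mechanism with the gradient lift identity of \cite{BDFJK}.

\begin{Theorem}\label{thm:grad}
Let $f$ be Lipschitz, and let $u$ solve \eqref{HJB} with $|(u,Du)|\le M$, almost everywhere at $t=0$. Suppose that $F$ is $C^1$, and that $|F|$, $|\nabla F|$ and the Lipschitz constant of $\nabla F$ are at most $M$ on the ball of radius $M$. Then, for $\eps\in(0,1]$, the vector $(u,Du)(t,x)$, $t>0$, can be estimated with root mean square error $\eps$ using on average at most
\[
\eps^{-2}\exp\big(C+C\log^{2/3}(1/\eps)\big)
\]
particles, where $C$ depends only on $M$ and $T$. The work per particle is $O(d)$ operations and $O(1)$ evaluations of $f$, $Df$, $F$ and $\nabla F$.
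\end{Theorem}

\begin{proof}
{\bf 1.} After rescaling, $U=(u,Du)$ takes values in the unit ball $K$. For $v=(y,p)\in K$, let
\[
{\rm b}(v):=\partial_pF(v),\qquad{\rm c}(v):=\big(F(v)-p\cdot\partial_pF(v),\ p\,\partial_yF(v)\big).
\]
These maps are bounded and Lipschitz, with constants depending only on $M$. By the standard Schauder estimates, $DU$ exists for $t>0$, and $\sqrt t\,DU$ is bounded by a constant which may depend on $d$. The chain rule gives the identity of \cite{BDFJK}:
\[
\big(F(U),D[F(U)]\big)=DU\,{\rm b}(U)+{\rm c}(U).
\]

We work with pairs $Z=(Z^0,Z^1)$ formed by a vector of $\R^{1+d}$ and a $(1+d)\times d$ matrix. The unknown is $\Ub:=(U,\sqrt t\,DU)$. We set
\[
\|Z\|:=\max\Big(\|Z^0\|,\ \sup_{|e|=1}\|Z^1e\|\Big),\qquad L_a(Z):=Z^1{\rm b}(a)+\sqrt t\,{\rm c}(a),\quad a\in K .
\]
Let $G$ be a standard Gaussian vector and $X_r=x+\sqrt{2r}\,G$. Write Duhamel's formula for $U$, and differentiate the heat kernel once more. This gives
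\[
\Ub(z)=\E[\eta_z]+\int_0^tk_t(r)\,\E\big[\Gamma\,L_U(\Ub)(t-r,X_r)\big]dr,\qquad k_t(r):=\Big(\frac1r+\frac1{t-r}\Big)^{1/2},
\]
where
\[
\Gamma v:=\big(\sqrt{r/t}\,v,\ v\otimes G/\sqrt2\big),\qquad\eta_z:=\big(U(0,X_t),\ U(0,X_t)\otimes G/\sqrt2\big).
\]
Since $\E(G\cdot e)^2=1$ for $|e|=1$, we have $\|\eta\|\le1$. By rearrangement,
\[
\kappa_t:=\int_0^tk_t(r)e^{-\beta r}dr\le2\int_0^\infty r^{-1/2}e^{-\beta r}dr=2\sqrt{\pi/\beta}=:\kappa .
\]
Draw $\tau$ with density $k_t(r)e^{-\beta r}/\kappa_t$ on $(0,t)$, and put $W=\kappa_te^{\beta\tau}\Gamma$. Then \eqref{step} holds for $\R^{1+d}$-valued $Z$, again because $\E(G\cdot e)^2=1$.

In particular $\|\Ub\|\le1+C\kappa(1+\|\Ub\|)$, with $C=C(M,T)$. Using this for one value of $\beta$ such that $C\kappa\le1/2$, we see that the operator norm of $\Ub^1$ is bounded in terms of $M$ and $T$ only.

\medskip\no{\bf 2.} We run the mechanism of Section \ref{sec:mech} with these affine maps $L_a$ and with $\omega\equiv\Lambda$. The median $A_n$ is computed from the components $S_n^0$. Besides \eqref{step}, the proof of Theorem \ref{thm:main} uses three properties of $L$. We check them for some $\Lambda=\Lambda(M,T)$.

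First, $|L_U(\Ub)|\le\Lambda$ by Step 1. Second, if $A$ is $K$-valued and independent of $Z$, conditioning on $A$ gives $\|L_A(Z)-L_A(0)\|\le\Lambda\|Z\|$. Third,
\[
L_{A}(Z)-L_U(Z)=(Z^1-\Ub^1)\big({\rm b}(A)-{\rm b}(U)\big)+\Ub^1\big({\rm b}(A)-{\rm b}(U)\big)+\sqrt t\,\big({\rm c}(A)-{\rm c}(U)\big)
\]
has norm at most $C\|Z-\Ub\|+C\|A-U\|$. With the first claim of Lemma \ref{lem:med}, this gives \eqref{key}, with $\|Z-\Ub\|$ on the right.

The variance formula for Poisson averages applies to $Z^0$ and to each $Z^1e$. Hence \eqref{ind} and Theorem \ref{thm:main}(iii) hold for $\Ub$. We conclude by taking $\beta$ of order $1+\log^{2/3}(1/\eps)$.

The matrix returned by a particle has rank at most one, and its parent applies it to at most two vectors. If it is stored in factored form, the work is $O(d)$ per particle.
\end{proof}

\no The bound $O(d^2\eps^{-7})$ of \cite{BDFJK} uses values of $f$ and $F$ only, whereas Theorem \ref{thm:grad} also uses their gradients.

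\subsection{Green functions which are not measures}

Example \ref{eg:scalar} excludes the Schr\"odinger and Airy equations, the wave equation for $d\ge4$, and the wave equation with gradient terms for $d\ge2$. For these we branch in Fourier space, following Le Jan \& Sznitman \cite{LJS}.

Let $\Bc$ be the Banach algebra of functions $v(x)=\int e^{{\rm i}y\cdot x}\hat v(dy)$, where $\hat v$ is a finite complex measure, with norm $\|v\|_\Bc=|\hat v|(\R^d)$. Each $v\in\Bc$ is the mean of a random plane wave of amplitude $\|v\|_\Bc$, whose frequency is drawn from $|\hat v|/\|v\|_\Bc$. We call this a \emph{sample} of $v$. Consider the system
\begin{equation}\label{four}
U_i(t)=h_i(t)+\int_0^tG_i(r)\sum_{\alpha\in\mathbb N^m}\big(c_{i,\alpha}U^\alpha\big)(t-r)\,dr,\qquad1\le i\le m,
\end{equation}
where the $G_i(r)$ are Fourier multipliers. The identity is understood between measures on the Fourier side.

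\begin{Assumption}\label{hyp:four}
The symbol of $G_i(r)$ is bounded by $k(r)$, with $k\in\L^1(0,T)$. On $[0,T]$ we have $\|h_i\|_\Bc\le M_0$, $\|U_i\|_\Bc\le M$ and $\|c_{i,\alpha}\|_\Bc\le\bar c_\alpha$. The series $H(s):=\sum_\alpha\bar c_\alpha s^{|\alpha|}$ is nonzero and converges at some $R>M$.
\end{Assumption}

\no For polynomial nonlinearities, the condition on the solution only says that $T$ precedes the blow-up time in $\Bc$.

\begin{Example}
Suppose that \eqref{IVP} is well posed in the sense of Petrovskii: the roots $\lambda$ of $\mathcal A(\lambda)=\mathcal P({\rm i}y)$ have real parts bounded above, uniformly in $y\in\R^d$. For large $|\mathcal P({\rm i}y)|$ these roots are asymptotic to the $N$-th roots of $\mathcal P({\rm i}y)$, which forces $N\le2$. If $N=1$, the symbol of $g_1$ is $e^{t\lambda}$. If $N=2$, the symbols are
\[
\hat g_2=\int_0^te^{s\lambda_1+(t-s)\lambda_2}ds,\qquad\hat g_1=\frac{e^{t\lambda_1}+e^{t\lambda_2}}2-\frac{\lambda_1+\lambda_2}2\,\hat g_2,
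\]
and $\lambda_1+\lambda_2$ is constant. In both cases they are bounded, so that \eqref{IVP} without gradient terms takes the form \eqref{four} for analytic $F$ and data in $\Bc$.

For the wave equation, the symbol $\sin(r|y|)\,{\rm i}y/|y|$ of $Dg_2$ is bounded too. Gradient terms are therefore allowed in every dimension when $Df_1\in\Bc^d$. For the Gross--Pitaevskii equation, take $U=(u,\bar u)$ and $k=1$.
\end{Example}

\no Fix $M_1\in(M,R)$, and set $y_0:=\log(R/M_1)$ and $q_\alpha:=\bar c_\alpha M_1^{|\alpha|}/H(M_1)$. By convexity, there is a constant $C_H$ such that
\[
e^yH(M_1e^y)/H(M_1)-1\le C_H\,y\quad\mbox{for }0\le y\le y_0 .
\]
With $\kappa=\int_0^Tk(r)e^{-\beta r}dr$, choose an integer $n$ and $\beta\ge0$ so large that
\begin{equation}\label{choice}
M^2+M_0^2/n+\kappa H(M_1)^2\le M_1^2,\qquad\kappa\,C_H\le1/2 .
\end{equation}
A particle of type $i$ at time $t$ returns a trigonometric polynomial $\zeta_i(t)$, defined as follows.
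\begin{itemize}
\item It starts from the average of $n$ samples of $h_i(t)$, and draws a Poisson process on $(0,t)$ with intensity $k(r)e^{\beta r}dr$.
\item At each point $r$ of this process, it draws $\alpha$ with probability $q_\alpha$. It forms the product $\Pi$ of a sample of $c_{i,\alpha}(t-r)$ and of $\alpha_j$ copies of $\zeta_j(t-r)$, $1\le j\le m$, all independent. It then adds the term $e^{-\beta r}G_i(r)\Pi/(k(r)q_\alpha)$.
\end{itemize}
Let $\Nc$ be the total number of particles and Poisson points in the tree.

\begin{Theorem}\label{thm:four}
Under Assumption \ref{hyp:four}, with $a:=y_0e^{-2\beta T}/2$, we have for all $(t,x)\in[0,T]\times\R^d$
\[
U_i(t,x)=\E[\zeta_i(t,x)],\qquad\E|\zeta_i(t,x)|^2\le M_1^2,\qquad\E\,e^{a\Nc}\le R/M_1 .
\]
In particular, accuracy $\eps\le1$ requires on average at most $C\eps^{-2}$ samples of the data. It can also be reached with at most $C\eps^{-C}$ samples, evaluations of symbols, and operations on scalars and vectors of $\R^d$. The constant $C$ depends only on $k,T,H,M_0,M$ and $R$.
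\end{Theorem}

\begin{proof}
{\bf 1.} Let $y(t):=2ae^{2\beta t}\le y_0$. We show that $\log\E e^{a\Nc}\le y(t)$ for the tree cut after $j$ generations, by induction on $j$. This is clear for the empty tree. By the exponential formula for Poisson processes, the bound for $j$ generations gives, for $j+1$ generations,
\[
\log\E e^{a\Nc}\le a+\int_0^tk(r)e^{\beta r}\Big(e^a\,\frac{H(M_1e^{y(t-r)})}{H(M_1)}-1\Big)dr\le a+\kappa C_H\,y(t)\le y(t).
\]
Monotone convergence gives the claim on $\Nc$. In particular the tree is a.s.\ finite.

\medskip\no{\bf 2.} Averaging need not decrease the norm of $\Bc$, so we measure size differently. Say that a random $Z\in\Bc$ is \emph{dominated} by a finite positive measure $\nu$ if
\[
\E\Big|\int\varphi\,d\hat Z\Big|^2\le\int|\varphi|^2d\nu\quad\mbox{for all bounded Borel }\varphi .
\]
Means are also taken after testing against such $\varphi$. Both $v\in\Bc$ and a sample of $v$ are dominated by $\|v\|_\Bc|\hat v|$. Multipliers with symbol bounded by $1$ preserve domination.

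Let $Z,Z'$ be independent and dominated by $\nu,\nu'$. Conditioning on $Z'$, we get
\[
\E\Big|\iint\varphi(y+y')\hat Z(dy)\hat Z'(dy')\Big|^2\le\int\E\Big|\int\varphi(y+y')\hat Z'(dy')\Big|^2\nu(dy)\le\int|\varphi|^2d(\nu*\nu').
\]
So $ZZ'$ is dominated by $\nu*\nu'$. The same conditioning shows that $\E[ZZ']=\E Z\,\E Z'$.

\medskip\no{\bf 3.} Let $\zeta^j$ be obtained by letting the particles of generation $j$ return the exact solution, so that $\zeta^0=U$. We claim that $\zeta_i^j(t)$ has mean $U_i(t)$, and is dominated by a measure $\nu^j_i(t)$ of mass at most $M_1^2$. For $j=0$, take $M|\hat U_i(t)|$.

Assume the claim at rank $j$. Campbell's formula, Step 2 and \eqref{four} show that $\zeta_i^{j+1}(t)$ has mean $U_i(t)$. By the variance formula for Poisson sums, it is dominated by
\[
\nu_i^{j+1}(t):=M|\hat U_i(t)|+\frac{M_0}n|\hat h_i(t)|+\int_0^tk(r)e^{-\beta r}\sum_{\alpha:\,q_\alpha>0}\frac{\bar c_\alpha}{q_\alpha}\,\big(|\hat c_{i,\alpha}|*(\nu^j)^{*\alpha}\big)(t-r)\,dr ,
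\]
where $(\nu^j)^{*\alpha}$ is the convolution of $\alpha_l$ copies of $\nu^j_l$, $1\le l\le m$. Its mass is at most $M^2+M_0^2/n+\kappa H(M_1)^2$, and the claim follows from \eqref{choice}.

Taking $\varphi(y)=e^{{\rm i}y\cdot x}$, we see that $\zeta_i^j(t,x)$ has mean $U_i(t,x)$ and second moment at most $M_1^2$. By Step 1, $\zeta^j=\zeta$ for all large $j$, almost surely. Uniform integrability and Fatou's lemma give the same properties for $\zeta$.

\medskip\no{\bf 4.} A tree uses at most $n\Nc$ samples, so averaging $O(\eps^{-2})$ copies of $\zeta$ gives the first cost bound. By induction on the tree, $\zeta$ and all intermediate polynomials expand into at most $(n+1)^{\Nc}$ plane waves. Generate the tree first, and return $0$ as soon as its size exceeds $\Nc_0$. By the Cauchy--Schwarz inequality, the bias is at most $Re^{-a\Nc_0/2}$. Taking $\Nc_0$ of order $1+\log(1/\eps)$ and averaging $O(\eps^{-2})$ copies gives the second cost bound.
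\end{proof}

\no In contrast with Theorem \ref{thm:main}, the rate $\eps^{-2}$ here concerns the number of samples only. We do not know whether it can be reached for the arithmetic cost with constants independent of the dimension.

\begin{thebibliography}{99}\small

\bibitem{BHHJK} C. Beck, F. Hornung, M. Hutzenthaler, A. Jentzen, T. Kruse. Overcoming the curse of dimensionality in the numerical approximation of Allen--Cahn partial differential equations via truncated full-history recursive multilevel Picard approximations. \emph{J. Numer. Math.} 28 (2020).

\bibitem{BDFJK} T. Beretti, T. Do, A. Fern\'andez-Hern\'andez, A. Jentzen, B. Kuckuck. Polynomial tractability through nonlinear Monte Carlo: Gradient dependent semilinear heat equations can be solved without the curse of dimensionality. arXiv:2612.44687.

\bibitem{BG} J. Blanchet, P. Glynn. Unbiased Monte Carlo for optimization and functions of expectations via multi-level randomization. \emph{Proc. Winter Simulation Conference} (2015).

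\bibitem{BRT} D. Bl\"omker, M. Romito, R. Tribe. A probabilistic representation for the solutions to some non-linear PDEs using pruned branching trees. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 43 (2007).

\bibitem{BTWZ} B. Bouchard, X. Tan, X. Warin, Y. Zou. Numerical approximation of BSDEs using local polynomial drivers and branching processes. \emph{Monte Carlo Methods Appl.} 23 (2017).

\bibitem{CP} J. J. Y. Chan, N. Privault. Probabilistic representation and classical solutions of wave equations with complex polynomial nonlinearities. arXiv:2606.18919.

\bibitem{EHJK} W. E, M. Hutzenthaler, A. Jentzen, T. Kruse. On multilevel Picard numerical approximations for high-dimensional nonlinear parabolic partial differential equations and high-dimensional nonlinear backward stochastic differential equations. arXiv:1708.03223.

\bibitem{FIL} J.-P. Fouque, T. Ichiba, K. L. Lam. Probabilistic representation and Monte Carlo method for nonlinear Dirac equations. arXiv:2610.31942.

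\bibitem{HOTTW} P. Henry-Labord\`ere, N. Oudjane, X. Tan, N. Touzi, X. Warin. Branching diffusion representation of semilinear PDEs and Monte Carlo approximation. arXiv:1603.01727.

\bibitem{HT} P. Henry-Labord\`ere, N. Touzi. Branching diffusion representation for nonlinear Cauchy problems and Monte Carlo approximation. \emph{Ann. Appl. Probab.} 31 (2021); arXiv:1801.08794.

\bibitem{HS} D. Hsu, S. Sabato. Loss minimization and parameter estimation with heavy tails. \emph{J. Mach. Learn. Res.} 17 (2016).

\bibitem{HJKNW} M. Hutzenthaler, A. Jentzen, T. Kruse, T. A. Nguyen, P. von Wurstemberger. Overcoming the curse of dimensionality in the numerical approximation of semilinear parabolic partial differential equations. arXiv:1807.01212.

\bibitem{LJS} Y. Le Jan, A.-S. Sznitman. Stochastic cascades and 3-dimensional Navier--Stokes equations. \emph{Probab. Theory Related Fields} 109 (1997).

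\bibitem{LNS} O. Lepski, A. Nemirovski, V. Spokoiny. On estimation of the $L_r$ norm of a regression function. \emph{Probab. Theory Related Fields} 113 (1999).

\bibitem{McKean} H. P. McKean. Application of Brownian motion to the equation of Kolmogorov--Petrovskii--Piskunov. \emph{Comm. Pure Appl. Math.} 28 (1975).

\bibitem{Morandin} F. Morandin. A resummed branching process representation for a class of nonlinear ODEs. \emph{Electron. Commun. Probab.} 10 (2005).

\bibitem{NY} A. Nemirovski, D. Yudin. \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley, 1983.

\bibitem{NPP} J. Y. Nguwi, G. Penent, N. Privault. A fully nonlinear Feynman--Kac formula with derivatives of arbitrary orders. \emph{J. Evol. Equ.} 23 (2023).

\bibitem{RG} C.-H. Rhee, P. Glynn. Unbiased estimation with square root convergence for SDE models. \emph{Oper. Res.} 63 (2015).

\bibitem{SW} Y. Syed, G. Wang. Optimal randomized multilevel Monte Carlo for repeatedly nested expectations. \emph{Proc. ICML} (2023).

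\bibitem{Warin} X. Warin. Variations on branching methods for non linear PDEs. arXiv:1701.07660.

\end{thebibliography}
\end{document}
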